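\documentclass[10pt,a4paper,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\RD}{\mathcal{RD}}
\newcommand{\ZB}{\mathcal{RD}_{ZB}}
\newcommand{\IQ}{\mathcal{RD}_{IQ}}
\newcommand{\sVKG}{\overline{\mathcal{RD}}_{VKG}}
\newcommand{\sCMS}{\overline{\mathcal{RD}}_{CMS}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}_{ZB}}

\begin{document}

\title{A Short Proof that Common Codewords Enlarge\\
the VKG Multiple Descriptions Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a theorem of Viswanatha, Akyol and Rose on $L$-channel
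multiple description coding. For $L\geq3$, combinatorial message sharing
(CMS) strictly enlarges the region of Venkataramani, Kramer and Goyal (VKG)
whenever independent quantization is suboptimal for two descriptions, and in
particular for a Gaussian source under mean squared error. We give a short
proof. When one description is duplicated, the VKG sum-rate bound counts the
excess rate of a test channel twice. A separating hyperplane and Pinsker's
inequality turn this into strict inclusion. The Gaussian case reduces, again
by Pinsker's inequality, to the fact that $\ln(4/3)<1/\pi$. No optimal
distribution has to be found or shown to exist. We also show that, if the two
side decoders use different distortion measures, the theorem requires the
right choice of the description to be duplicated.
\end{abstract}

\section{Introduction}

In the multiple descriptions (MD) problem a source is encoded into $L$
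messages, and every subset of the messages must reproduce it within a
prescribed distortion. For $L=2$, El Gamal and Cover (EC) \cite{EGC} gave an
achievable rate-distortion (RD) region. By Ozarow's converse \cite{Ozarow},
it is complete for a Gaussian source under mean squared error (MSE). Zhang
and Berger (ZB) \cite{ZB} enlarged it for other sources by placing a common
codeword in both descriptions. Wang et al.\ \cite{Wang} showed that the
refinement layer can be removed from these regions. Brolin, Chen and Liu
\cite{BCL} recently showed that the ZB region is not complete in general.

For general $L$, the scheme of Venkataramani, Kramer and Goyal (VKG)
\cite{VKG} has one codeword common to all descriptions. The combinatorial
message sharing (CMS) scheme of Viswanatha, Akyol and Rose \cite{CMS} has one
for each subset, and coset codes give further gains \cite{Shirani}. That CMS
improves strictly on VKG was first shown for a binary source \cite{ITW}. The
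main result of \cite{VAR}, its Theorems 2 and 3, extends this to a broad
class of sources that includes the Gaussian. It also appears in the journal
paper \cite{Journal}; our comments on the earlier proof refer to \cite{VAR}.

That proof fixes two rates at the RD function and minimizes the third under
each scheme. It then derives conditions that the minimizing distributions
would have to share. For the Gaussian source it further reduces, in two
stages, to auxiliary variables that are conditionally Gaussian.

In this paper we keep three things from \cite{VAR}: the setup with a
duplicated description, the intuition that VKG must match one codeword to two
others, and the type of Gaussian corner point to be tested. We replace the
analysis of minimizers by one inequality, (\ref{eq:twice}) below, which holds
throughout the VKG region. We replace the reduction to Gaussian variables by
one covariance estimate. Both arguments apply to limit points, so they
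separate the closed regions without cardinality bounds. Apart from textbook
facts, the only outside result in the proofs is Ozarow's theorem, which is
used for completeness of CMS and not for strict improvement. The separate
result of \cite{VAR} on asymmetric cross-sections is not treated here.

\section{Definitions and the Coding Regions}

Logarithms are natural, $\cL=\{1,\ldots,L\}$, and $\cK,\cM,\cS$ denote
non-empty subsets of $\cL$. The decoder that receives $\cK$ has distortion
measure $d_{\cK}$. We assume that either every $d_{\cK}$ is bounded and
(after adding a constant) non-negative, or the source $X$ has finite variance
and every $d_{\cK}$ is squared error. Auxiliary variables have finite
alphabets if $X$ does, and standard Borel alphabets otherwise. Pinsker's
inequality is $\|P-Q\|_1\leq\sqrt{2D(P\|Q)}$.

CMS uses shared variables $V_{\cS}$, $|\cS|\geq2$, and variables $U_{\cK}$.
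Each codebook is generated conditionally on some others, which we call its
\emph{parents}. The parents of $V_{\cS}$ are the $V_{\cM}$ with
$\cM\supsetneq\cS$. Those of $U_{\cK}$ are the $V_{\cS}$ with
$\cS\cap\cK\neq\emptyset$ and the $U_{\cM}$ with $\cM\subsetneq\cK$. If every
variable in a list $Y_1,\ldots,Y_k$ is preceded by its parents, the
\emph{cost} of the list is
\begin{equation}
\sum_{j=1}^{k}I\bigl(Y_j;X,Y_1,\ldots,Y_{j-1}\mid\mathrm{pa}(Y_j)\bigr).
\label{eq:cost}
\end{equation}
This is the relative entropy of the joint law with respect to
$P_X\prod_jP_{Y_j|\mathrm{pa}(Y_j)}$, so it does not depend on the order
chosen. For finite alphabets it is the usual expression
$\sum_jH(Y_j|\mathrm{pa}(Y_j))-H(Y_1,\ldots,Y_k|X)$.

Each region below is the closure of the set of tuples that satisfy its rate
constraints and $D_{\cK}\geq E\,d_{\cK}(X,\psi_{\cK})$ for some auxiliary
variables. Here $\psi_{\cK}$ is a function of $U_{\cK}$ and its
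parents.\footnote{Requiring $\psi_{\cK}$ to depend on $U_{\cK}$ alone gives
the same regions, since the parents can be appended to $U_{\cK}$ at no cost.}

\emph{The region $\RD_{CMS}$} \cite{CMS,VAR}. There are $r_{\cS}\geq0$ with
$R_l=\sum_{\cS\ni l}r_{\cS}$ such that
\begin{equation}
\sum_{\cS\in\cQ}r_{\cS}\geq\alpha(\cQ)\label{eq:cms}
\end{equation}
for every family $\cQ$ closed under taking supersets. Here $\alpha(\cQ)$ is
the cost of the $V_{\cS}$ with $\cS\in\cQ$ together with the $U_{\cK}$ such
that $\{l\}\in\cQ$ for all $l\in\cK$.

\emph{The region $\RD_{VKG}$} \cite{VKG}. The only shared variable is
$V=V_{\cL}$, and for every $\cK$,
\begin{equation}
\sum_{l\in\cK}R_l\geq(|\cK|-1)I(X;V)+\beta(\cK),\label{eq:vkg}
\end{equation}
where $\beta(\cK)$ is the cost of $V$ and the $U_{\cM}$ with
$\cM\subseteq\cK$. Taking $r_{\cL}=I(X;V)$, $r_l=R_l-I(X;V)$ and all other
$r_{\cS}=0$ shows that $\RD_{VKG}\subseteq\RD_{CMS}$.

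\emph{The region $\ZB$.} This is the case $L=2$ of (\ref{eq:vkg}). We call
$(V,U_1,U_2,U_{12})$ a \emph{test channel}, put $a_i=I(X;V,U_i)$, and define
its \emph{excess rate} by
\[
\delta=I(U_1;U_2|X,V)+I(X;U_{12}|V,U_1,U_2).
\]
The rate constraints are then
\begin{equation}
R_1\geq a_1,\quad R_2\geq a_2,\quad R_1+R_2\geq a_1+a_2+\delta,
\label{eq:zb}
\end{equation}
and the chain rule gives the more familiar form
\begin{align}
a_1+a_2+\delta={}&I(X;V)+I(U_1;U_2|V)\nonumber\\
&+I(X;V,U_1,U_2,U_{12}).\label{eq:sum}
\end{align}

\section{Strict Improvement for General Sources}

A test channel is an \emph{independent quantizer} if $U_1$ and $U_2$ are
independent given $(X,V)$ and $U_{12}$ is a function of $(V,U_1,U_2)$. In
that case $\delta=0$. Let $\IQ\subseteq\ZB$ be the closed region obtained
from independent quantizers. As in \cite{VAR}, write $X\in\cZ$ if
$\IQ\neq\ZB$. Both regions are convex, because a time-sharing variable can be
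appended to $V$.

The \emph{symmetric setup} of \cite{VAR} adds a third description that plays
the same role as the first:
\[
(R_3,d_3,D_3)=(R_1,d_1,D_1),\quad(d_{23},D_{23})=(d_{12},D_{12}),
\]
with no constraint at decoders $13$ and $123$. We say that description 1 is
\emph{duplicated}. The resulting cross-sections $\sVKG$ and $\sCMS$ are
closed sets of tuples $z=(R_1,R_2,D_1,D_2,D_{12})$. Increasing a coordinate
never violates a constraint. Hence a point of any of our closed regions
satisfies the constraints themselves once an arbitrary $\epsilon>0$ is added
to each coordinate.

\begin{thm}\label{thm:general}
(i) $\sVKG\subseteq\ZB\subseteq\sCMS$.

(ii) If $X\in\cZ$, then $\sVKG\subsetneq\ZB$ for at least one of the two
choices of the duplicated description. If $d_1=d_2$, this holds for both
choices.
\end{thm}

\begin{rem}
The choice in (ii) is not mentioned in \cite{VAR}. Example \ref{ex} shows
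that the statement can fail without it when $d_1\neq d_2$.
\end{rem}

\begin{rem}\label{rem:L}
The theorem gives $\RD_{VKG}\subsetneq\RD_{CMS}$ for every $L\geq3$, whatever
the distortion measures at the remaining decoders. Indeed, extend a point of
$\sCMS\setminus\sVKG$ by constant variables, zero rates and constant
reconstructions. The result lies in $\RD_{CMS}$. It does not lie in
$\RD_{VKG}$, since the constraints (\ref{eq:vkg}) with
$\cK\subseteq\{1,2,3\}$ are those for three descriptions.
\end{rem}

\begin{proof}
The idea is to put prices $w_1>w_2>0$ on $R_1$ and $R_2$. ZB places the
excess rate on the cheaper description and pays $w_2\delta$. VKG pays at
least $\min(w_1,2w_2)\delta$. It can therefore match ZB only if $\delta$ is
negligible, and then an independent quantizer does as well. We now give the
details.

(i) The first inclusion holds because (\ref{eq:zb}) is part of
(\ref{eq:vkg}). For the second, we first make $U_{12}$ a function of
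$T=(V,U_1,U_2)$, by the substitution of \cite{Wang}. Generate $T$, then
$U_{12}=f(T,W)$ with $W$ independent of $T$ (and finite if the alphabets
are), and then $X$ from its conditional law given $(T,U_{12})$. Appending $W$
to $U_2$ changes neither $a_1$ nor (\ref{eq:sum}), so it attains the corner
$(a_1,a_2+\delta)$ of (\ref{eq:zb}). Appending $W$ to $U_1$ attains the other
corner, and time sharing gives the points between them.

So let $U_{12}$ be a function of $T$, and let (\ref{eq:zb}) hold. Set
$V_{123}=V$, $V_{13}=U_3=U_1$, $U_{23}=U_{12}$, and
\[
r_{123}=I(X;V),\quad r_{13}=R_1-r_{123},\quad r_2=R_2-r_{123}.
\]
The remaining variables are constant and the remaining $r_{\cS}$ are zero.
Every variable except $V_{123}$, $V_{13}$ and $U_2$ is a function of its
parents and contributes nothing to (\ref{eq:cost}). A non-empty $\cQ$
contains $\{1,2,3\}$. If it contains neither $\{1,3\}$ nor $\{2\}$, then
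(\ref{eq:cms}) reads $r_{123}\geq I(X;V)$. The other three cases are the
three inequalities (\ref{eq:zb}).

(ii) \emph{Step 1: VKG counts the excess rate twice.} Let $z$ satisfy the VKG
constraints of the symmetric setup. For $i\in\{1,3\}$, let $\delta_i$ be the
excess rate of the test channel $(V,U_i,U_2,U_{\{i,2\}})$. Expand
$\beta(\{1,2,3\})$ in the order $V,U_2,U_1,U_3,U_{12},U_{23},\ldots$ Dropping
terms and variables from (\ref{eq:cost}) gives
\begin{align*}
2R_1+R_2\geq{}&3I(X;V)+I(U_2;X|V)\\
&+\sum_{i=1,3}I(U_i;X,U_2|V)\\
&+\sum_{i=1,3}I(U_{\{i,2\}};X|V,U_i,U_2)\\
={}&a_2+(a_1+\delta_1)+(a_3+\delta_3).
\end{align*}
Keep the test channel with the smaller bracket. It meets the distortions
$(D_1,D_2,D_{12})$, and its parameters satisfy $a_1\leq R_1$, $a_2\leq R_2$
and
\begin{equation}
2(R_1-a_1)+(R_2-a_2)\geq2\delta.\label{eq:twice}
\end{equation}

\emph{Step 2: a small excess rate can be removed.} We claim that any test
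channel that meets $(D_1,D_2,D_{12})$ satisfies
\begin{equation}
\bigl(a_1,a_2,D_1,D_2,D_{12}+\omega(\delta)\bigr)\in\IQ,\label{eq:near}
\end{equation}
where the function $\omega$ depends only on $P_X$ and $d_{12}$, and
$\omega(\delta)\to0$ as $\delta\to0$. Let $P$ be the joint law, and put
\[
Q=P_{XV}\,P_{U_1|XV}\,P_{U_2|XV}\,P_{U_{12}|VU_1U_2}.
\]
Then $D(P\|Q)=\delta$, and $Q$ has the same $a_1,a_2$ and side distortions as
$P$. If $0\leq d_{12}\leq\Delta$, Pinsker's inequality shows that passing to
$Q$ raises the central distortion by at most
$\omega(\delta)=\Delta\sqrt{\delta/2}$.

For squared error, let a bar denote clipping to $[-M,M]$, and use
$\bar\psi_{12}$ in place of $\psi_{12}$. We have
$(\bar x-\bar y)^2\leq\min\{(x-y)^2,4M^2\}$ and
$(x-\bar y)^2\leq(\bar x-\bar y)^2+4x^2\mathbf{1}_{|x|>M}$. So we may take
\[
\omega(\delta)=\inf_{M>0}
\Bigl\{4M^2\sqrt{\delta/2}+4E\bigl[X^2\mathbf{1}_{|X|>M}\bigr]\Bigr\}.
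\]

Under $Q$, the variable $U_{12}$ is a function of $(V,U_1,U_2)$ and of noise
independent of $(X,V,U_1,U_2)$. Fix a value of the noise at which the central
distortion is at most its mean. The result is an independent quantizer, which
proves (\ref{eq:near}).

\emph{Step 3: separation.} As $\IQ$ is a closed convex proper subset of
$\ZB$, there is $w\in\mathbb{R}^5$ with
\[
m:=\inf_{z\in\ZB}w\cdot z\;<\;m':=\inf_{z\in\IQ}w\cdot z.
\]
We have $w\geq0$, since coordinates can be increased within $\IQ$. All tuples
are non-negative, so a small increase of $w$ preserves the strict inequality.
We may thus take $w_1,w_2$ positive and distinct. Name the descriptions so
that $w_1>w_2$, and duplicate description 1. If $d_1=d_2$, renaming does not
change the problem.

Let $z$ and its test channel be as in Step 1, and put
$\kappa=\min(w_1,2w_2)-w_2>0$. By (\ref{eq:twice}),
\[
w_1(R_1-a_1)+w_2(R_2-a_2)\geq(w_2+\kappa)\delta.
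\]
Compare $z$ first with the point $(a_1,a_2+\delta,D_1,D_2,D_{12})$ of $\ZB$,
and then with the point (\ref{eq:near}). This gives
\[
w\cdot z\geq m+\kappa\delta
\quad\text{and}\quad
w\cdot z\geq m'-w_5\,\omega(\delta).
\]
If $\sVKG=\ZB$, we can choose such tuples with $w\cdot z\to m$. The first
inequality forces $\delta\to0$. The second then gives $m\geq m'$, a
contradiction.
\end{proof}

\textbf{Discussion:} The hypothesis $X\in\cZ$ is also necessary for the
conclusion of (ii). Given an independent quantizer, draw $U_3$ from
$P_{U_1|XV}$, independently of $(U_1,U_2)$ given $(X,V)$, and form $U_{23}$
by the function that forms $U_{12}$. Then (\ref{eq:vkg}) reduces to
$R_l\geq a_l$, so $\IQ\subseteq\sVKG$. The following example, which is not
used in either theorem, shows that the choice in (ii) cannot be avoided.

\begin{example}\label{ex}
Let $X$ be a uniform bit, let $d_1\equiv0$, and let $d_2$ and $d_{12}$ be
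Hamming distortion. We show that $X\in\cZ$, although $\sVKG=\ZB$ when
description 1 is duplicated.

Let $h$ be the binary entropy function. The tuple
$(h(\frac14),\ln2-h(\frac14),0,\frac14,0)$ lies in $\ZB$: take $V,U_1$
constant, $U_{12}=X$, and $U_2$ equal to $X$ flipped with probability
$\frac14$. Suppose that independent quantizers approach it, and let
$\ell(\cdot)$ denote the posterior log-odds of $X$. Fano's inequality and
(\ref{eq:sum}) give $H(X|V,U_1,U_2)\to0$ and $I(X;V)\to0$. Thus
$|\ell(V,U_1,U_2)|\to\infty$ and $\ell(V)\to0$ in probability. The variable
$p=\min_xP(x|V,U_2)$ has $Ep\leq\frac14+o(1)$ and
$Eh(p)\geq h(\frac14)-o(1)$. Since $h$ is increasing and strictly concave on
$[0,\frac12]$, we get $p\to\frac14$, that is, $|\ell(V,U_2)|\to\ln3$ in
probability. Conditional independence gives
\[
\ell(V,U_1,U_2)=\ell(V,U_1)+\ell(V,U_2)-\ell(V)
\]
whenever the last two terms are finite. Hence $|\ell(V,U_1)|\to\infty$ in
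probability and $a_1\to\ln2>h(\frac14)$, a contradiction. So $X\in\cZ$.

Now let any test channel satisfy (\ref{eq:zb}), and put
$S=(V,U_1,U_2,U_{12})$. Let $U_2'$ reveal either $S$ or only $(V,U_2)$,
according to an independent coin whose outcome it includes. Choose the bias
so that $I(X;U_2')=\min\{R_2,I(X;S)\}$. Then $I(X;S|U_2')\leq R_1$ by
(\ref{eq:sum}). Let $U_{12}'$ and $U_{23}'$ be copies of $S$, conditionally
independent given $(X,U_2')$, and let all other VKG variables be constant.
The distortions are met, and the non-trivial constraints (\ref{eq:vkg}) are
\[
R_2+kR_1\geq I(X;U_2')+kI(X;S|U_2'),\quad k=0,1,2.
\]
These hold, so $\sVKG=\ZB$.
\end{example}

\section{The Gaussian Source under MSE}

We now let $X\sim\mathcal{N}(0,1)$, with squared error at every decoder.
Other means and variances follow by shifting and scaling.

\begin{thm}\label{thm:gauss}
(i) CMS is complete for the symmetric setup: every achievable tuple lies in
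$\sCMS$.

(ii) $X\in\cZ$, and consequently $\sVKG\subsetneq\sCMS$.
\end{thm}

\begin{rem}
By Remark \ref{rem:L}, $\RD_{VKG}\subsetneq\RD_{CMS}$ for the quadratic
Gaussian problem with any $L\geq3$.
\end{rem}

\begin{proof}
(i) Ozarow's theorem \cite{Ozarow} states that, for this source and
distortion, every achievable two-description tuple lies in the EC region.
That region is the part of $\ZB$ generated by constant $V$ and time sharing.
Apply this to descriptions 1 and 2, and use Theorem \ref{thm:general}(i).

(ii) By Theorem \ref{thm:general}, it suffices to show that
\[
z^*=\bigl(\tfrac12\ln\tfrac43,\ \tfrac12\ln3,\ \tfrac34,\ \tfrac12,\
\tfrac14\bigr)\in\ZB\setminus\IQ.
\]
To see that $z^*\in\ZB$, write $X=U_1+U_2+N$ with independent centered
Gaussian terms of variances $\frac14,\frac12,\frac14$. Take $V$ constant and
$U_{12}=U_1+U_2$. Then $a_1=\frac12\ln\frac43$, $a_2=\frac12\ln2$, and
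(\ref{eq:sum}) equals $\frac12\ln4$.

Suppose that for each $\epsilon>0$ some independent quantizer attains $z^*$
with $\epsilon$ added to every coordinate. Put
\[
A=E[X|V,U_1],\qquad B=E[X|V,U_2].
\]
We bound $E|A|$ from below and from above as $\epsilon\to0$.

\emph{Lower bound.} The mean relative entropy of $P_{X|V,U_1}$ with respect
to $\mathcal{N}(A,\frac34)$ equals
\[
a_1-\tfrac12\ln\tfrac43+\tfrac23\bigl(E(X-A)^2-\tfrac34\bigr)\leq2\epsilon.
\]
Pinsker's inequality, applied to the function $e^{itx}$, gives
\[
\bigl|e^{-t^2/2}-e^{-3t^2/8}\,Ee^{itA}\bigr|\leq2\sqrt{\epsilon}
\]
for every real $t$. So $A$ tends in law to $\mathcal{N}(0,\frac14)$, and by
Fatou's lemma
\begin{equation}
\liminf E|A|\geq\sqrt{1/(2\pi)}.\label{eq:lower}
\end{equation}

\emph{Upper bound.} The left side of (\ref{eq:sum}) is at most
$\frac12\ln4+2\epsilon$. Its last term is at least
$-\frac12\ln(\frac14+\epsilon)$, by the Gaussian RD function. Hence
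\begin{equation}
I(X;V)\to0,\qquad I(U_1;U_2|V)\to0.\label{eq:small}
\end{equation}
We use a standard estimate (compare \cite{Tao}). If $|G|\leq1$ and
$EY^2<\infty$, then
\begin{equation}
E\bigl[(G-E[G|V])\,Y\bigr]\leq\sqrt{2I(G;Y|V)\,EY^2}.\label{eq:cov}
\end{equation}
Indeed, the left side equals $E[(E[G|V,Y]-E[G|V])Y]$. The first factor has
mean square at most $2I(G;Y|V)$ by Pinsker's inequality, and the
Cauchy--Schwarz inequality gives (\ref{eq:cov}).

Take $G=\operatorname{sgn}A$ and $G_0=E[G|V]$. Then $E|A|=E[GX]$, which we
split as
\[
E[G_0X]+E[(G-G_0)B]+E[(G-G_0)(X-B)].
\]
Since $EX=0$, the unconditional form of (\ref{eq:cov}) bounds the first term
by $\sqrt{2I(X;V)}$. Since $EB^2\leq1$, the second is at most
$\sqrt{2I(U_1;U_2|V)}$. Both bounds tend to zero by (\ref{eq:small}). For the
third term, conditional independence gives
\[
I(G;X-B|V)\leq I(U_1;X,U_2|V)=I(U_1;X|V)\leq a_1.
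\]
As $2a_1\leq\ln\frac43+2\epsilon$ and $E(X-B)^2\leq\frac12+\epsilon$, we
obtain
\begin{equation}
\limsup E|A|\leq\sqrt{\tfrac12\ln\tfrac43}.\label{eq:upper}
\end{equation}

Together, (\ref{eq:lower}) and (\ref{eq:upper}) give $1/\pi\leq\ln\frac43$.
This is false, because $\ln\frac43<0.3<1/\pi$. Hence $z^*\notin\IQ$.
\end{proof}

The point $z^*$ itself lies outside $\sVKG$. Otherwise, apply Step 1 to
tuples tending to $z^*$. The Gaussian RD function gives $a_1\geq R_1-o(1)$
and, through (\ref{eq:sum}), $a_1+a_2+\delta\geq R_1+R_2-o(1)$. The left side
of (\ref{eq:twice}) is then at most $\delta+o(1)$. So $\delta\to0$, and
(\ref{eq:near}) puts $z^*$ in $\IQ$, which we have just excluded.

\section{Conclusion}

The advantage of CMS over VKG can be read from a single sum-rate bound. A
codeword shared by two duplicate descriptions incurs the excess rate once,
whereas separate codewords incur it twice. VKG therefore falls short of the
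ZB region, for some choice of the duplicated description, exactly when
independent quantization does. For the Gaussian source under MSE this happens
at the explicit point $z^*$.

\end{document}
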